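# A short proof of the Montefusco–Pellacci–Verzini theorem on the fractional Neumann logistic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montefusco, Pellacci and Verzini described all positive solutions of $(-\Delta)^{1/2}u=\lambda u(m-u)$ under Neumann conditions, using harmonic extension and bifurcation theory. We prove their theorem with one decreasing iteration and the Schur test. The argument needs no subsolution, principal eigenfunction, compactness argument, Hopf lemma or regularity theory. A separate short section recovers their supplementary results: convergence in $C^{1,\alpha}$, smoothness of the branch, and the properties of the principal eigenvalue.

## 1. Statement and background

Let $\Omega\subset\mathbb R^N$ be a bounded connected Lipschitz domain. Integrals over $\Omega$ are taken with respect to the probability measure $dx/|\Omega|$. We write $\bar f=\int f$, and $\|\cdot\|$ is the $L^2$ norm.

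Let $L=-\Delta$ with Neumann conditions. Let $\phi_0=1,\phi_1,\dots$ be an orthonormal basis of eigenfunctions, with eigenvalues $0=\mu_0<\mu_1\le\cdots$. Put $\hat w_j=\int w\phi_j$ and
$$
Aw=\sum_j\sqrt{\mu_j}\,\hat w_j\phi_j,\qquad E(w)=\sum_j\sqrt{\mu_j}\,\hat w_j^2\in[0,\infty].
$$
Thus $A=L^{1/2}$ is self-adjoint with domain $H^1(\Omega)$. For $\lambda>0$ we study
$$
Au=\lambda u(m-u). \tag{1}
$$

A *solution* is a **nonnegative** $u\in L^2$ such that
$$
\int uA\psi=\lambda\int u(m-u)\psi\qquad\text{for all }\psi\in H^1\cap L^\infty .
$$
We show that every solution is bounded, lies in $H^1$, and satisfies (1) almost everywhere. Remark 5 checks that these are exactly the nonnegative weak solutions of [MPV].

**Theorem 1.** *Let $m\in L^\infty(\Omega)$ with $m^+\not\equiv0$. Put $M=\|m\|_\infty$ and*
$$
\lambda_1=\inf\Big\{E(w):\ w\in L^2,\ \int mw^2=1\Big\}.
$$

*(a) If $\bar m<0$, then $0<\lambda_1<\infty$. If $\bar m\ge0$, then $\lambda_1=0$.*

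*(b) Equation (1) has a nonzero solution if and only if $\lambda>\lambda_1$. This solution $u_\lambda$ is unique, and $0<u_\lambda\le M$ a.e.*

*(c) As $\lambda\downarrow\lambda_1$, $u_\lambda$ tends to $\max(\bar m,0)$. More precisely,*
$$
\|u_\lambda\|\le M\Big(1-\frac{\lambda_1}{\lambda}\Big)\quad\text{if }\bar m<0,
\qquad
\|u_\lambda-\bar m\|\le\frac{4M^2}{\sqrt{\mu_1}}\,\lambda\quad\text{if }\bar m\ge0 .
$$

**Theorem 2.** *Suppose also that $\partial\Omega$ is $C^2$ and $m$ is Lipschitz. Let $0<\alpha<1$.*

*(a) We have $u_\lambda\in C^{1,\alpha}(\overline\Omega)$, $\partial_\nu u_\lambda=0$ on $\partial\Omega$, and $\min_{\overline\Omega}u_\lambda>0$. The convergence as $\lambda\downarrow\lambda_1$ holds in $C^{1,\alpha}(\overline\Omega)$.*

*(b) The map $\lambda\mapsto u_\lambda$ is $C^\infty$ from $(\lambda_1,\infty)$ to $C^{1,\alpha}(\overline\Omega)$.*

*(c) If $\bar m<0$, then $\lambda_1$ is the smallest positive eigenvalue of $A\varphi=\lambda m\varphi$. Its eigenspace is spanned by a function in $C^{1,\alpha}(\overline\Omega)$ that is positive on $\overline\Omega$. Eigenfunctions for larger eigenvalues change sign.*

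The main theorem of [MPV] (Theorem 1.2 there) asserts existence, uniqueness and the two limits, for $C^{2,\alpha}$ domains and Lipschitz $m\not\equiv0$. In both of its cases $m^+\not\equiv0$. Theorems 1 and 2 therefore contain it, together with its refinements in Theorems 3.7, 3.20 and 3.22 of that paper.

### Previous proofs

The proof in [MPV] first develops boundary regularity and a Hopf lemma on the cylinder $\Omega\times(0,\infty)$. It then constructs the principal eigenfunction, carries out two different local bifurcation analyses, and continues the branches globally. The case $\bar m=0$ needs a further approximation. Pellacci and Verzini [PV] later treated the principal eigenvalue for all fractional powers, Lipschitz domains and bounded weights. Regularity for spectral fractional Neumann problems is developed in [SV, Gru].

Two general methods give shorter routes to existence and uniqueness for logistic equations.

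* **Sub- and supersolutions.** See [BRR, APS] for fractional operators and Arendt and Daners [AD] for positive semigroups. The usual subsolution is a small multiple of a principal eigenfunction, which must first be constructed and shown to be positive and bounded. The most general result I know is Klimsiak's criterion [Kl] for operators with compact, positivity-improving resolvent. After its hypotheses are checked, it gives the existence and uniqueness in Theorem 1(b). Its proof uses Krein–Rutman theory and probabilistic potential theory.
* **Minimization.** This is the method of Brezis and Oswald [BO]; see [DPV] for a different nonlocal Neumann problem. It uses a compact embedding, truncation properties of the energy, a strong maximum principle, and test functions of the form $v^2/u$.

With either method, the limits at $\lambda_1$ need further arguments.

### What is new

The contribution is the proof. We iterate downwards from the constant $M$, with no lower barrier. Each iterate is trivially bounded away from zero, so the Schur test applies to it. In the limit we obtain a solution $u$ with
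$$
\lambda\int(m-u)w^2\le E(w)\qquad\text{for all }w\in L^2. \tag{$*$}
$$
This inequality is available *before* we know whether $u$ is zero. It excludes $u=0$ when $\lambda>\lambda_1$, whatever the sign of $\bar m$. With $w=1$ it also gives the lower bound needed for the limit $\lambda\downarrow0$. The principal eigenfunction comes out at the end as a consequence.

The ingredients are classical: Kato's resolvent formula [Ka], the Schur test [Sc], and monotone iteration, whose link with stability goes back at least to Sattinger [Sa]. Inequality $(*)$ is of Barta–Picone type. Apart from the spectral definition of $A$, the proof of Theorem 1 is self-contained. Theorem 2 uses in addition the $W^{2,p}$ estimate for the ordinary Neumann Laplacian.

## 2. Two lemmas on the resolvent

Fix $\tau>0$ and let $R=(I+\tau A)^{-1}$. It is self-adjoint on $L^2$, maps $L^2$ into $H^1$, and satisfies $R1=1$.

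**Lemma 3.** *If $0\le f\in L^2$ and $f\not\equiv0$, then $Rf>0$ a.e.*

*Proof.* For $r>0$ let $S_r=(I+r^{-2}L)^{-1}$. Testing $v+r^{-2}Lv=f$ with $v^-$ shows that $v=S_rf\ge0$. By partial fractions, for $\mu\ge0$,
$$
\frac1{1+\tau\sqrt\mu}=\int_0^\infty\frac{r^2}{r^2+\mu}\,d\kappa(r),
\qquad d\kappa(r)=\frac2\pi\,\frac{\tau\,dr}{1+\tau^2r^2}.
$$
Applying this to each eigenfunction gives
$$
R=\int_0^\infty S_r\,d\kappa(r). \tag{2}
$$
Since $\mu_1>0$, we have $S_rf\to\bar f>0$ in $L^2$ as $r\to0$. So, for any set $B$ of positive measure, $\int_BS_rf$ is nonnegative for all $r$ and positive for small $r$. Hence $\int_BRf>0$. ∎

In particular $|Rf|\le R|f|$. Also $\int Rf=\int fR1=\int f$. Thus $R$ is a contraction on $L^\infty$ and extends to a positive, integral-preserving contraction on $L^1$. By density, $\int hRf=\int fRh$ for $f\in L^1$ and $h\in L^\infty$.

**Lemma 4 (Schur test).** *Let $a,v\in L^\infty$ be bounded below by positive constants, and suppose that $R(av)\le v$. Then $\int(a-1)w^2\le\tau E(w)$ for every $w\in L^2$.*

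*Proof.* Put $b=av$ and $f=aw$. For each real $t$, applying $R$ to $(f-tb)^2/b\ge0$ gives
$$
R(f^2/b)-2t\,Rf+t^2Rb\ge0\quad\text{a.e.}
$$
By considering rational $t$, we may take the null set independent of $t$. At the point $x$ choose $t=f(x)/b(x)$, multiply by $b(x)$, and integrate. By the symmetry of $R$, the first and last terms have the same integral. Therefore
$$
\int fRf\le\int\frac{f^2}{b}\,Rb\le\int\frac{f^2}{b}\,v=\int aw^2 .
$$
Now sum the inequalities $2\hat f_j\hat w_j\le\hat f_j^2/(1+\tau\sqrt{\mu_j})+(1+\tau\sqrt{\mu_j})\hat w_j^2$ to get
$$
2\int aw^2\le\int fRf+\int w^2+\tau E(w).
$$
The last two displays give the claim. ∎

## 3. Proof of Theorem 1

Fix $\lambda>0$ and choose $\tau>0$ with $3\tau\lambda M\le1$. Suppressing the dependence on $x$, put
$$
g(s)=s\big(1+\tau\lambda(m-s)\big).
$$
On $[0,M]$ the function $g$ is nondecreasing and $s/3\le g(s)\le M$. For $s>M$ we have $g(s)<s$.

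**Step 1. Solutions are fixed points with values in $[0,M]$.** Let $v$ be a solution and $h\in L^\infty$. The test function $\psi=Rh$ satisfies $\psi+\tau A\psi=h$, so $\int vh=\int g(v)Rh$. Hence
$$
v=Rg(v). \tag{3}
$$
It follows that $(v-M)^+\le R\big[(g(v)-M)^+\big]$, and so
$$
\int(v-M)^+\le\int(g(v)-M)^+ .
$$
Where $v\le M$, both integrands vanish. Where $v>M$, the right one is strictly smaller. Thus $v\le M$.

Conversely, a bounded $v\ge0$ satisfying (3) lies in $H^1$ and satisfies (1) a.e., so it is a solution. By Lemma 3, every nonzero solution is positive a.e.

**Step 2. Existence.** Let $u_0=M$ and $u_{n+1}=Rg(u_n)$. By induction,
$$
3^{-n}M\le u_n\le M,\qquad u_{n+1}\le u_n,\qquad v\le u_n\ \text{ for every solution }v.
$$
By dominated convergence, $u=\lim u_n$ satisfies (3). So $u$ is the largest solution.

The function $a_n=1+\tau\lambda(m-u_n)\ge1/3$ satisfies $R(a_nu_n)=u_{n+1}\le u_n$. Lemma 4 gives
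$$
\lambda\int(m-u_n)w^2\le E(w)\qquad\text{for all }w\in L^2,
$$
and letting $n\to\infty$ proves $(*)$. If $u\equiv0$, then $(*)$ says that $\lambda\le\lambda_1$. Hence $u\not\equiv0$ whenever $\lambda>\lambda_1$.

**Step 3. Uniqueness.** If $v$ is a nonzero solution, then $0<v\le u$ a.e., and
$$
0=\int(uAv-vAu)=\lambda\int uv\,(u-v).
$$
Hence $v=u$.

**Step 4. Necessity and the limits.** Suppose $u\not\equiv0$. Multiplying (1) by $u$ gives $E(u)+\lambda\int u^3=\lambda\int mu^2$. Thus $0<\int mu^2\le M\|u\|^2$, and by the definition of $\lambda_1$,
$$
\lambda\|u\|^3\le\lambda\int u^3\le(\lambda-\lambda_1)\int mu^2 .
$$
This forces $\lambda>\lambda_1$, which completes (b). It also gives the first estimate in (c).

Now let $\bar m\ge0$ and put $\delta=2\lambda M^2/\sqrt{\mu_1}$. From $\sqrt{\mu_1}\,\|u-\bar u\|\le\|Au\|\le2\lambda M\|u\|$ we get
$$
\|u-\bar u\|\le\delta\|u\|/M\le\delta .
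$$
Integrating (1) yields
$$
\|u\|^2=\int mu\le\bar m\,\bar u+M\|u-\bar u\|\le(\bar m+\delta)\|u\|.
$$
Together with $(*)$ for $w=1$, this gives $\bar m\le\bar u\le\|u\|\le\bar m+\delta$. Hence $\|u-\bar m\|\le2\delta$, which is the second estimate in (c).

**Step 5. The threshold.** It remains to prove (a). We have $\int mw^2>0$ for $w=m^+$, and hence also for some partial sum of its eigenfunction expansion. So $\lambda_1<\infty$.

If $\bar m\ge0$, choose $j$ with $\hat m_j\ne0$ and let $w=1+t\hat m_j\phi_j$. As $t\downarrow0$,
$$
\int mw^2=\bar m+2t\hat m_j^2+O(t^2),\qquad E(w)=O(t^2).
$$
So $\lambda_1=0$.

If $\bar m<0$, we use a standard estimate (compare [PV, Proposition 3.1]). Writing $w=\bar w+z$, we have
$$
\int mw^2\le-|\bar m|\,\bar w^2+2M|\bar w|\,\|z\|+M\|z\|^2
\le\Big(\frac{M^2}{|\bar m|}+M\Big)\|z\|^2 .
$$
Since $E(w)\ge\sqrt{\mu_1}\,\|z\|^2$, it follows that $\lambda_1>0$. ∎

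**Remark 5 (the weak formulation of [MPV]).** Let $\mathcal H$ be the space of functions in $H^1(\Omega\times(0,\infty))$ with mean zero on each horizontal slice, and put $f=\lambda u(m-u)$. In [MPV], $u$ is a weak solution if $\bar f=0$ and $u-\bar u$ is the trace of some $U\in\mathcal H$ satisfying
$$
\iint\nabla U\cdot\nabla V=\int f\,V(\cdot,0)\qquad\text{for all }V\in\mathcal H .
$$
For $\psi\in H^1(\Omega)$ let $\psi^*=\sum_{j\ge1}\hat\psi_je^{-\sqrt{\mu_j}\,y}\phi_j\in\mathcal H$. Integration by parts in $y$, mode by mode, gives
$$
\iint\nabla\psi^*\cdot\nabla V=\int V(\cdot,0)\,A\psi\qquad\text{for all }V\in\mathcal H .
$$
Taking $V=U$ in this identity shows that their nonnegative weak solutions are solutions in our sense. Taking $\psi=u$, which Step 1 allows, gives the converse with $U=u^*$.

## 4. Proof of Theorem 2

Now $\partial\Omega$ is $C^2$. Let $X^0=L^\infty(\Omega)$. For non-integer $\gamma\in(0,2)$ let $X^\gamma$ be the Hölder space of order $\gamma$ on $\overline\Omega$, so that $X^{1+\alpha}=C^{1,\alpha}(\overline\Omega)$. Denote the norms by $|\cdot|_\gamma$.

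We use the following classical fact. If $v\in D(L)$ and $v,Lv\in L^\infty$, then for every $\sigma\in(1,2)$,
$$
v\in X^\sigma,\qquad \partial_\nu v=0,\qquad |v|_\sigma\le C\big(|v|_0+|Lv|_0\big). \tag{4}
$$
This is the $W^{2,p}$ estimate for the ordinary Neumann problem [Gri, §2.4], followed by Morrey's embedding with $p$ large.

**Lemma 6.** *Let $0\le\beta<1$ and $\beta<\gamma<\beta+1$, with $\gamma\ne1$. Then $R:X^\beta\to X^\gamma$ is bounded. For $f\in X^\beta$ we have $\partial_\nu Rf=0$ if $\gamma>1$, and $\min_{\overline\Omega}Rf>0$ if $f\ge0$ and $f\not\equiv0$.*

*Proof.* Choose $\sigma$ with $\max(1,\gamma)<\sigma<2$ and $\theta:=2\gamma/\sigma-\beta<1$. Note that $\theta>\gamma-\beta$. Let $|f|_\beta\le1$ and $v=S_rf$. We claim that
$$
|S_rf|_\gamma\le C(1+r)^\theta . \tag{5}
$$
Since $S_r$ preserves order and constants, $|v|_0\le1$. As $Lv=r^2(f-v)$, estimate (4) gives
$$
|v|_\sigma\le C\big(1+r^2|f-v|_0\big). \tag{6}
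$$
This proves (5) for $r\le1$.

For $r\ge1$, extend $f$ to $\mathbb R^N$ with comparable norm and mollify at scale $1/r$. This gives a smooth $F$ with
$$
|F-f|_0\le Cr^{-\beta},\qquad |F|_\gamma\le Cr^{\gamma-\beta},\qquad \|F\|_{C^k}\le Cr^{k-\beta}\quad(k=1,2).
$$
Let $\rho\in C^2(\overline\Omega)$ be nonnegative and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. Then $\partial_\nu e^{-r\rho}=r$ on $\partial\Omega$, and $|\Delta e^{-r\rho}|\le Cr^2$. Choose $c_1$ and then $c_2$ large, independently of $r$ and $f$. The function
$$
W=F+r^{-\beta}\big(c_1e^{-r\rho}+c_2\big)
$$
then satisfies $\partial_\nu W\ge0$ and $W-r^{-2}\Delta W\ge f$. Testing with $(v-W)^+$ gives $v\le W$. Applying the same argument to $-f$, and then using (6), we obtain
$$
|v-F|_0\le Cr^{-\beta},\qquad |v-F|_\sigma\le Cr^{2-\beta}.
$$
The interpolation inequality $|z|_\gamma\le C|z|_0^{1-\gamma/\sigma}|z|_\sigma^{\gamma/\sigma}$ now gives $|v-F|_\gamma\le Cr^\theta$. This proves (5).

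Set $S_0f=\bar f$. On $[0,\infty)$ the map $r\mapsto S_rf$ is continuous in $L^2$ and, by (6), locally bounded in $X^\sigma$. By Arzelà–Ascoli it is continuous in $X^\gamma$. Since $\theta<1$, estimate (5) shows that $Rf=\int S_rf\,d\kappa(r)$ converges in $X^\gamma$, with $|Rf|_\gamma\le C$.

If $\gamma>1$, the Neumann condition passes to the integral. If $f\ge0$ and $f\not\equiv0$, then $S_rf\ge0$ for all $r$, and $S_rf\ge\bar f/2$ on $\overline\Omega$ for small $r$. Hence $\min Rf>0$. ∎

Fix any $\Lambda>\lambda_1$ and put $\tau=1/(3\Lambda M)$, so that one operator $R$ serves for all $\lambda\in(\lambda_1,\Lambda)$. Fix $\beta\in(\alpha,1)$ and write
$$
T_\lambda u=Rg(u)=R\big[u+\tau\lambda u(m-u)\big].
$$
Since $m$ is Lipschitz, Lemma 6 shows that $(\lambda,u)\mapsto T_\lambda u$ is a continuous polynomial map from $\mathbb R\times X^0$ to $X^\beta$, and from $\mathbb R\times X^\beta$ to $X^{1+\alpha}$.

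**Proof of (a).** We have $u_\lambda=T_\lambda T_\lambda u_\lambda$ and $|u_\lambda|_0\le M$. So $u_\lambda$ is bounded in $X^{1+\alpha}$, uniformly for $\lambda\in(\lambda_1,\Lambda)$. Lemma 6 also gives $\partial_\nu u_\lambda=0$ and $\min u_\lambda>0$. Since $\alpha<1$ is arbitrary, Arzelà–Ascoli upgrades the convergence in Theorem 1(c) to convergence in $X^{1+\alpha}$.

**Proof of (b).** The derivative of $T_\lambda:X^0\to X^0$ at $u=u_\lambda$ is the positive operator $Kz=R(g'(u)z)$. Since $\min u>0$,
$$
Ku=u-\tau\lambda R(u^2)\le qu\qquad\text{for some }q<1 .
$$
Thus $K$ is a strict contraction for the equivalent norm $|z/u|_0$, and $I-K$ is invertible. The implicit function theorem gives a local $C^\infty$ curve of positive fixed points in $X^0$. By uniqueness, this curve is $\lambda\mapsto u_\lambda$. The identity $u_\lambda=T_\lambda T_\lambda u_\lambda$ then gives smoothness in $X^{1+\alpha}$.

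**Proof of (c).** The functions $\varphi_\lambda=u_\lambda/|u_\lambda|_0$ satisfy
$$
\varphi_\lambda=R\big[(1+\tau\lambda(m-u_\lambda))\varphi_\lambda\big],
$$
so they are bounded in $X^\beta$. Along a sequence $\lambda\downarrow\lambda_1$ they converge uniformly to some $\varphi\ge0$ with $|\varphi|_0=1$. Since $u_\lambda\to0$,
$$
\varphi=R(a\varphi),\qquad a=1+\tau\lambda_1m\ge\tfrac23 .
$$
Thus $A\varphi=\lambda_1m\varphi$. Lemma 6 gives $\varphi\in X^{1+\alpha}$ and $\min\varphi>0$.

Let $\psi$ be any eigenfunction for $\lambda_1$. Then $\psi=R(a\psi)$, so $\psi^+\le R(a\psi^+)$. The two sides have the same integral against $a\varphi$, so they are equal. By Lemma 3, $\psi$ does not change sign. The eigenspace therefore contains no nonzero function of mean zero, and so it is one-dimensional.

Finally, let $A\psi=\lambda m\psi$ with $\lambda>0$ and $\psi\not\equiv0$. Since $m\not\equiv0$, the function $\psi$ is not constant. So $0<E(\psi)=\lambda\int m\psi^2$, and hence $\lambda\ge\lambda_1$. If $\lambda>\lambda_1$, then
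$$
0=\int(u_\lambda A\psi-\psi Au_\lambda)=\lambda\int u_\lambda^2\,\psi ,
$$
so $\psi$ changes sign. ∎
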